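\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\FF}{\mathcal{F}}

\title{Generic Rigidity and Local Statistics of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that generic rigidity and generic global rigidity in $\R^d$ can be
tested with a constant number of queries, in every dimension and with no bound
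on the degrees of the graph. For rigidity this was known on the line, and in
the plane for graphs of bounded degree (Ito--Tanigawa--Yoshida). We also show
that the number of degrees of freedom per vertex converges along every
Benjamini--Schramm convergent sequence of graphs. The limit is the von Neumann
dimension of the space of square-summable flexes of the limit graph. No
combinatorial description of rigidity is used.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. A map $p:V\to\R^d$
turns it into a \textbf{framework}, whose edges are bars of fixed length. The
framework is \textbf{rigid} if every nearby configuration with the same bar
lengths is congruent to $p$. It is \textbf{globally rigid} if this holds for
all configurations, nearby or not. When $p$ is \textbf{generic}, meaning that
its coordinates are algebraically independent over $\Q$, both properties depend
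only on $G$ and $d$ \cite{AR78,Con05,GHT10}. We then call the graph itself
rigid, or globally rigid, in $\R^d$.

How one recognizes these graphs depends strongly on the dimension:

\smallskip
\noindent$\bullet$ For $d=1$, the two properties are connectivity and
$2$-connectivity.

\noindent$\bullet$ For $d=2$, rigidity is decided by counting edges in
subgraphs (Pollaczek-Geiringer \cite{PG27}, Laman \cite{Lam70}). Global
rigidity also has a combinatorial characterization (Jackson--Jord\'an
\cite{JJ05}).

\noindent$\bullet$ For $d\geq3$, the analogous conditions are not sufficient.
The standard algorithms compute the rank of a random matrix built from the
whole graph (see \cite{GHT10}).

\smallskip
We are interested in what can be learned from a bounded part of the graph. An
algorithm is given $n$ and the vertex set $\{1,\dots,n\}$. A \textbf{query}
returns the $i$-th neighbor of a given vertex, or reports that there is none. A
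property preserved by adding edges is \textbf{testable} if, for every
$\varepsilon>0$, some randomized algorithm, making a number of queries bounded
independently of $G$, does the following with probability at least $2/3$. It
accepts $G$ if $G$ has the property, and it rejects $G$ if at least
$\varepsilon n$ edges must be added to obtain the property.

\subsection{On Rigidity}

An (infinitesimal) \textbf{flex} of $(G,p)$ is a map $u:V\to\R^d$ such that
\[
\langle p_x-p_y,\,u_x-u_y\rangle=0\qquad\text{for every edge }xy.
\]
Write $\fl_d(G)$ for the dimension of the space of flexes at a generic $p$.
This is the number of degrees of freedom of $G$. For $n\geq d+1$, the least
number of edges whose addition makes $G$ rigid is $\fl_d(G)-\binom{d+1}{2}$.

The number $\fl_1(G)$ counts connected components. The testability of
connectivity and the estimation of this number go back to O.~Goldreich and
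D.~Ron \cite{GR02} and to B.~Chazelle, R.~Rubinfeld and L.~Trevisan
\cite{CRT05}. The planar case is due to H.~Ito, S.~Tanigawa and Y.~Yoshida:
\begin{quote}
\textbf{Theorem \cite{ITY12}.} \emph{For graphs of bounded degree, $\fl_2(G)$
can be estimated within $\varepsilon n$ in constant time, and rigidity in the
plane is testable.}
\end{quote}
Their result concerns matroids defined by edge counts, so it does not apply to
rigidity in higher dimension. The general theorem of I.~Newman and C.~Sohler
\cite{NS13} applies in any dimension, but only to hyperfinite families of
bounded degree, which excludes expanders. This leaves the following question,
to which we know no earlier answer.
\begin{quote}
\textbf{Question.} Is rigidity in $\R^d$ testable for $d\geq3$? Is global
rigidity testable for $d\geq2$?
\end{quote}
We answer both parts affirmatively. A \emph{local function}
(Definition~\ref{def:local}) is a function of a graph and one of its vertices
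that is evaluated by a bounded exploration around that vertex.

\begin{theorem}\label{th:main}
For every $d\geq1$ and $0<\varepsilon<1$ there is a local function $\varphi$,
with values in $[0,d]$, such that every finite graph satisfies
\[
\Bigl|\,\fl_d(G)-\sum_{x\in V}\varphi(G,x)\Bigr|\leq\varepsilon n .
\]
\end{theorem}

\begin{corollary}\label{cor:test}
With probability at least $2/3$, the number $\fl_d(G)$ can be estimated within
$\varepsilon n$ using
\[
\exp\exp O\Bigl(\frac d\varepsilon\log\frac{2d}{\varepsilon}\Bigr)
\]
queries. In particular, rigidity in $\R^d$ is testable for every $d$. Such an
estimate can also be obtained deterministically in $O_{d,\varepsilon}(n)$
operations.
\end{corollary}

No assumption is made on the maximal or average degree, so this goes beyond
\cite{ITY12} even for $d=2$. The deterministic statement may be compared with
the approximation scheme of M.~Bl\"aser, G.~Jindal and A.~Pandey \cite{BJP18},
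which applies to any matrix of linear forms and takes time
$n^{O(1/\varepsilon)}$.

\subsection{On Global Rigidity}

Global rigidity is governed by the \emph{stresses} of the framework
(Section~\ref{sec:background}). A stress solves a linear system involving the
whole graph, and one added edge can create a stress supported on all the edges.
So the following is not a special case of the rank estimate.

\begin{theorem}\label{th:global}
Global rigidity in $\R^d$ is testable for every $d\geq1$.
\end{theorem}

The proof replaces the stress kernel of S.~Gortler, A.~Healy and D.~Thurston
\cite{GHT10} by a space defined by local equations. We show that, once a small
random set of vertices is pinned, almost all of what remains of the stress
kernel lies in that space (Theorem~\ref{th:compare}).

\subsection{About Infinite Graphs}

Let $(G,o)$ be a local (Benjamini--Schramm) limit of finite graphs. Place its
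vertices independently and uniformly in $[0,1]^d$. Let $\Pi$ be the orthogonal
projection of $\ell^2(V;\R^d)$ onto the space $\FF$ of \textbf{square-summable
flexes}, and put
\[
\dim\FF:=\EE\,\tr\Pi(o,o).
\]
This is a von Neumann dimension in the setting of \cite{AL07}. The same kind of
formula measures the harmonic Dirichlet functions of a percolation cluster in
\cite{Gab05}.

\begin{theorem}\label{th:limit}
Let $G_j$ be graphs with $n_j\to\infty$ vertices that converge locally to
$(G,o)$. Then
\[
\lim_{j\to\infty}\frac{\fl_d(G_j)}{n_j}=\dim\FF .
\]
Moreover, whether $G_j$ can be made globally rigid in $\R^d$ by adding $o(n_j)$
edges depends only on the law of $(G,o)$.
\end{theorem}

All these statements allow an error $\varepsilon n$. They neither characterize
rigid graphs nor decide rigidity exactly, and we do not claim that the bound on
the number of queries is optimal.

\bigskip
\noindent\textbf{Guide for the reader.}\hskip5pt
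Theorem~\ref{th:main} is proved in Section~\ref{sec:rigid},
Theorem~\ref{th:global} in Section~\ref{sec:global} and Theorem~\ref{th:limit}
in Section~\ref{sec:infinite}. All three use one estimate comparing a generic
nullity with a trace. It is stated as a Fact in Section~\ref{sec:rigid} and
proved in Section~\ref{sec:trace}. It adapts to polynomial entries the
determinant argument of W.~L\"uck \cite{Luc94}, which G.~Elek \cite{Ele10} used
to show that Betti numbers are testable. The results quoted without proof are
collected in Section~\ref{sec:background}.

\tableofcontents

\section{Pinned Frameworks and Rigidity}\label{sec:rigid}

\subsection{Pinning}

Fix $d$ and a generic $p$. For $f,g\in\R^V$, and for $u,v:V\to\R^d$ with
coordinates $u^i,v^i$, define vectors of $\R^E$ by
\[
(f*g)_{xy}=(f_x-f_y)(g_x-g_y),\qquad B(u,v)=\sum_{i=1}^d u^i*v^i .
\]
Thus $B(p,p)$ lists the squared bar lengths, and $u$ is a flex if and only if
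$B(p,u)=0$. For a set $P\subset V$ of \textbf{pinned} vertices, put
\[
W_P=\{u:V\to\R^d:\ u|_P=0\},\qquad U_P=\{u\in W_P:\ B(p,u)=0\},\qquad
T_P=B(p,W_P).
\]
These spaces decrease as $P$ grows. Pinning one more vertex lowers $\dim U_P$
by at most $d$, and $\dim U_\emptyset=\fl_d(G)$.

\subsection{Vertices of Large Degree}

Given $0<\delta\leq1/2$, set
\begin{equation}\label{eq:Delta}
s=\Bigl\lceil\frac1\delta\log\frac{d+1}{\delta}\Bigr\rceil,\qquad
\Delta=(d+1)s .
\end{equation}
Note that $\Delta\geq2d+2$. Call a vertex \textbf{heavy} if its degree exceeds
$\Delta$, and \textbf{light} otherwise. Let $H$ be the set of heavy vertices.
It may contain most of the vertices, but pinning it removes few flexes.

Let $Z_0$ contain each vertex independently with probability $\delta$. Let $Z$
consist of $Z_0$ and of the heavy vertices having at most $d$ neighbors in
$Z_0$.

\begin{lemma}\label{lem:heavy}
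In any locally finite graph, each vertex belongs to $Z$ with probability at
most $2\delta$, and each heavy vertex outside $Z$ has at least $d+1$ neighbors
in $Z$. A flex that vanishes on $Z$ vanishes on $H$. If the graph is finite,
then
\[
\dim U_H\leq\fl_d(G)\leq\dim U_H+2d\delta n .
\]
\end{lemma}

\begin{proof}
Among the neighbors of a heavy vertex, choose $d+1$ disjoint groups of $s$. The
probability that $Z_0$ misses some group is at most
$(d+1)e^{-\delta s}\leq\delta$. This proves the first claim, and the second is
the definition of $Z$.

Let $u$ be a flex vanishing on $Z$, and let $x\in H\setminus Z$. Then $u_x$ is
orthogonal to $p_x-p_y$ for $d+1$ vertices $y$. These vectors span $\R^d$, so
$u_x=0$.

For a finite graph, choose an outcome with $|Z|\leq2\delta n$. Then
$\fl_d(G)\leq\dim U_Z+d|Z|$, and $U_Z\subset U_H\subset U_\emptyset$.
\end{proof}

\subsection{Local Functions}

For a light vertex $x$, let $b_r(x)$ be the ball of radius $r$ around $x$ in
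the graph $G-H$. It has at most $\Delta^{r+1}$ vertices.

\begin{definition}\label{def:local}
The \textbf{$r$-view} of a light vertex $x$ is the graph, rooted at $x$, formed
by $b_r(x)$ and all the edges of $G$ with an endpoint in $b_r(x)$. Its heavy
vertices are marked. The $r$-view of a heavy vertex is a single marked vertex.
A \textbf{local function} is a rational-valued function $\varphi(G,x)$ that,
for some $\Delta$ and $r$, depends only on the isomorphism class of the
$r$-view of $x$.
\end{definition}

One query tells whether a vertex is heavy, so an $r$-view is found with
$O(\Delta^{r+2})$ queries. There are finitely many $r$-views, so a local
function is bounded. By Chebyshev's inequality, its average over $V$ can be
estimated to any fixed precision from a bounded number of uniformly chosen
vertices.

\subsection{Counting the Flexes}

For a matrix $M$ with entries in $\Z[t_1,\dots,t_N]$, let $\nul M$ be the
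dimension of its kernel over $\Q(t_1,\dots,t_N)$. This is also the dimension of
its kernel at any generic real point. We use the following, which is proved as
Theorem~\ref{th:trace}.

\begin{quote}
\textbf{Fact.} \emph{Suppose that $M$ has $m$ columns and entries of degree at
most $e$, and that its operator norm is at most $C$ on $[0,1]^N$, where
$C\geq1$. Put $Q=I-C^{-2}M^{T}M$, and let $t$ be uniform in $[0,1]^N$. Then for
every $k\geq2$,}
\[
0\leq\EE\tr Q(t)^k-\nul M\leq\frac{m\,(2\log C+4e)}{\log k}.
\]
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:test}]
Let $M$ be the matrix of $B(p,\cdot):W_H\to\R^E$, with the coordinates of $p$
regarded as variables. Its columns are the pairs $(x,i)$ with $x$ light and
$1\leq i\leq d$, and $\nul M=\dim U_H$. Its nonzero entries are of the form
$p^i_x-p^i_y$. There are at most $2d$ of them in a row and at most $\Delta$ in
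a column. Hence $\|M\|\leq\sqrt{2d\Delta}\leq\Delta$ on the unit cube.

Take $C=\Delta$. Put $\varphi_k(G,x)=0$ for heavy $x$, and for light $x$ put
\begin{equation}\label{eq:phi}
\varphi_k(G,x)=\sum_{i=1}^d\EE\;Q^k\bigl((x,i),(x,i)\bigr)\in[0,d].
\end{equation}
An entry $Q((x,i),(y,j))$ vanishes unless $x$ and $y$ are equal or adjacent. It
is a polynomial with rational coefficients in the positions of $x$ and of its
neighbors. Expanding $Q^k$ as a sum over walks in $G-H$ shows that
$\varphi_k(G,x)$ is a rational number computable from the $k$-view of $x$. By
the Fact,
\begin{equation}\label{eq:sandwich}
\dim U_H\leq\sum_{x\in V}\varphi_k(G,x)\leq
\dim U_H+\frac{d\,(2\log\Delta+4)}{\log k}\,n .
\end{equation}
Choose $\delta=\varepsilon/2d$ and
$k=\lceil\exp(d(2\log\Delta+4)/\varepsilon)\rceil$. By Lemma~\ref{lem:heavy},
both $\fl_d(G)$ and $\sum_x\varphi_k(G,x)$ lie in the interval
$[\dim U_H,\ \dim U_H+\varepsilon n]$. This proves the theorem.

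For the corollary, apply the theorem with $\varepsilon/2$ and average
$\varphi_k$ over $O(d^2/\varepsilon^2)$ random vertices. Each evaluation takes
$O(\Delta^{k+2})$ queries, and $\log\Delta=O(\log(2d/\varepsilon))$, which
gives the stated bound. Summing over all vertices gives the deterministic
algorithm. To test rigidity when $n>d$, estimate $\fl_d(G)-\binom{d+1}2$ within
$\varepsilon n/3$, and accept if the estimate is below $\varepsilon n/2$.
Smaller graphs are read entirely.
\end{proof}

\begin{example}
It would not be enough to count flexes of small support. Let $G$ be
$D$-regular, with $d+1\leq D<2d$. Counting equations gives
$\fl_d(G)\geq(d-D/2)n$. However, the support of a nonzero flex contains a
cycle. Otherwise some vertex of the support would have at least $d$ neighbors
outside it, and the flex would vanish there. So when the girth is large, no
nonzero flex is supported in a small ball.
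\end{example}

\section{Stress Kernels and Global Rigidity}\label{sec:global}

In this section $n\geq d+2$. Let $g_d(G)$ be the least number of edges whose
addition makes $G$ globally rigid in $\R^d$.

\subsection{The Pinned Stress Kernel}

Let $\mathbf1_x$ be the indicator function of a vertex $x$. The vector
$f*\mathbf1_x$ equals $f_x-f_y$ on each edge $xy$, and vanishes on the edges
not containing $x$. For $P,X\subset V$, put
\[
K(P,X)=\{f\in\R^V:\ f|_P=0\ \text{ and }\ f*\mathbf1_x\in T_P
\text{ for every }x\in X\}.
\]
This space decreases when $P$ or $X$ grows. Let $G_P$ be obtained from $G$ by
joining all pairs of vertices of $P$. We need a pinned form of the criterion of
\cite{GHT10}. The degree argument in part (2) is adapted from that paper.

\begin{proposition}\label{prop:pinned}
Let $|P|\geq d+1$.
\begin{enumerate}
\item[(1)] If $K(P,V)=0$, then $G_P$ is globally rigid.
\item[(2)] If $G_P$ is globally rigid, then $U_P=0$ and $K(P,V\setminus P)=0$.
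\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f$ belong to the shared stress kernel of $(G_P,p)$. By the criterion
recalled in Section~\ref{sec:background}, it is enough to show that $f$ is an
affine function of $p$.

Any $d+2$ vertices of $P$ satisfy an affine dependence $\sum\alpha_y=0$,
$\sum\alpha_yp_y=0$, with all $\alpha_y\neq0$. The weights
$\omega_{xy}=\alpha_x\alpha_y$ on the pairs of these vertices form a stress of
$G_P$. For one of these vertices $x$, the equation
$\omega\cdot(f*\mathbf1_x)=0$ reads $\alpha_x\sum_y\alpha_yf_y=0$. So $f$ is
affine on $P$. After subtracting an affine function we may assume $f|_P=0$.

For each $x\in V$, the vector $f*\mathbf1_x$ is orthogonal to all stresses of
$G_P$. It therefore equals $B(p,u)$ on the edges of $G_P$, for some $u$. It
vanishes on the pairs inside $P$, so $u$ agrees on $P$ with a trivial flex.
Subtracting that flex, we get $u\in W_P$. Hence $f\in K(P,V)$, and $f=0$.

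\smallskip
(2) The graph $G_P$ is rigid, and an element of $U_P$ is a flex of $G_P$ that
vanishes at $d+1$ affinely independent points. Hence $U_P=0$. Write
$K=K(P,V\setminus P)$. It consists of the $f$ vanishing on $P$ such that
\begin{equation}\label{eq:K}
\omega\cdot(f*h)=0\quad\text{for all }\omega\in T_P^\perp
\text{ and all }h\in\R^V\text{ with }h|_P=0 .
\end{equation}
Let $K^d\subset W_P$ be the space of maps whose coordinates all lie in $K$.

\smallskip
\emph{Claim: if $f,g\in K$, then $f*g=B(p,u)$ for some $u\in K^d$.}

By \eqref{eq:K} there is such a $u$ in $W_P$. Fix $\omega\in T_P^\perp$ and
$w\in W_P$. The spaces $T_P^\perp$ and $K$ are defined by linear algebra over
the field $\Q(p)$. Since $p$ is generic, they have bases given by rational
functions of the positions, and these satisfy the defining equations
identically. So $\omega,f,g$ extend to smooth families $\omega(s),f(s),g(s)$,
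which satisfy these equations at the configuration $p+sw$ for small real $s$.
In particular
\[
\omega(s)\cdot\bigl(f(s)*g(s)\bigr)=0,\qquad \omega(s)\cdot B(p+sw,u)=0 .
\]
Differentiate at $s=0$. The derivatives $f'$ and $g'$ vanish on $P$, so
$\omega\cdot(f'*g)=\omega\cdot(f*g')=0$ by \eqref{eq:K}. The first identity
thus gives $\omega'\cdot B(p,u)=0$, and the second then gives
$\omega\cdot B(w,u)=0$. Taking $w$ with only one nonzero coordinate shows that
each $u^i$ satisfies \eqref{eq:K}. This proves the claim.

\smallskip
As $B(p,\cdot)$ is injective on $W_P$, the equation $B(v,v)=B(p,\Psi(v))$
defines a homogeneous quadratic map $\Psi:K^d\to K^d$. If $\Psi(v)=0$, then $v$
takes equal values at the ends of each edge, so $v\in U_P$ and $v=0$. Hence
$|\Psi(v)|\geq c|v|^2$ for some $c>0$, and $\Phi(v)=2v+\Psi(v)$ is a proper map
of $K^d$ to itself. It satisfies
\begin{equation}\label{eq:lengths}
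B(p+v,p+v)=B(p,p)+B(p,\Phi(v)).
\end{equation}

Suppose that $K\neq0$, and take $v_0\neq0$ in $K^d$. Since $B(p,v_0)\neq0$, the
vector $B(p,p)+B(p,\lambda v_0)$ has a negative coordinate for some
$\lambda\in\R$. By \eqref{eq:lengths}, $\lambda v_0$ is not a value of $\Phi$.
So $\Phi$ has Brouwer degree zero. The origin is a zero of $\Phi$ with local
degree one, because $D\Phi(0)=2I$. There must therefore be another zero
$v\neq0$. The configuration $p+v$ gives $G_P$ the same bar lengths as $p$. It
agrees with $p$ on an affinely spanning set and differs from $p$, so it is not
congruent to $p$. This contradicts global rigidity.
\end{proof}

\subsection{The Local Stress Kernel}

Fix $0<\delta\leq1/2$, define $\Delta$ by \eqref{eq:Delta}, and let
$\rho=\lceil\Delta^2/\delta^2\rceil$.

\begin{definition}
The \textbf{local stress kernel} $K^{\mathrm{loc}}$ is the space of
$f\in\R^V$ that vanish on $H$ and have the following property. For every light
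vertex $x$ there is $u^x:V\to\R^d$, supported in $b_\rho(x)$, with
$f*\mathbf1_x=B(p,u^x)$. We put
\[
\Theta_\delta(G)=\dim U_H+\dim K^{\mathrm{loc}} .
\]
\end{definition}

\begin{proposition}\label{prop:theta}
For every $\eta>0$ there is a local function $\psi$ such that
$|\Theta_\delta(G)-\sum_x\psi(G,x)|\leq\eta n$ for every $G$.
\end{proposition}

\begin{proof}
The term $\dim U_H$ is handled by \eqref{eq:sandwich}. For the other term, let
$M'$ be the matrix of the map
\[
\bigl(f,(u^x)_{x\text{ light}}\bigr)\longmapsto
\bigl(f*\mathbf1_x-B(p,u^x)\bigr)_{x\text{ light}},
\]
where $f|_H=0$ and $u^x$ is supported in $b_\rho(x)$. Its kernel projects onto
$K^{\mathrm{loc}}$, so
\[
\dim K^{\mathrm{loc}}=\nul M'-\sum_{x\text{ light}}
\dim\{\text{flexes supported in }b_\rho(x)\}.
\]
Each term of the sum depends only on the $\rho$-view of $x$.

Assign to $x$ the column of $f_x$ and the columns of $u^x$. Each light vertex
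receives at most $1+d\Delta^{\rho+1}$ columns. The nonzero entries of $M'$ are
$\pm1$ or differences of two coordinates of $p$. There are at most $2d+2$ in a
row and at most $2\Delta$ in a column, so $\|M'\|\leq2\Delta$ on the unit cube.

Two columns can have nonzero entries in a common row only if their vertices are
equal or adjacent. Therefore, for $Q=I-(2\Delta)^{-2}M'^{T}M'$, the sum of the
diagonal entries of $\EE\,Q^k$ over the columns assigned to $x$ is determined by
the $(k+\rho+1)$-view of $x$. The Fact, with $k$ large enough, completes the
proof.
\end{proof}

\subsection{Random Pins}

The next lemma is a linear version of a standard sampling argument
\cite{Cla95,KKT95}.

\begin{lemma}\label{lem:sampling}
Let $D$ be a vector space of maps $V\to\R^d$. Let $P$ contain each vertex
independently with probability $\delta$, and let $S$ be the union of the
supports of the elements of $D\cap W_P$. Then $\EE|S|\leq(\dim D)/\delta$.
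\end{lemma}

\begin{proof}
Call $y$ \emph{essential} if some $u\in D$ vanishes on $P\setminus\{y\}$ but
not at $y$. This event is independent of whether $y\in P$. The maps witnessing
the essential vertices of $P$ are linearly independent, so $P$ contains at most
$\dim D$ essential vertices. Hence the expected number of essential vertices is
at most $(\dim D)/\delta$. Every vertex of $S$ is essential.
\end{proof}

We can now compare $\Theta_\delta$ with the distance to global rigidity.

\begin{theorem}\label{th:compare}
Every graph with $n\geq d+2$ vertices satisfies
\begin{align}
\Theta_\delta(G)&\leq2\Delta^{\rho+2}\,\bigl(2g_d(G)+d+1\bigr),
\label{eq:upper}\\
g_d(G)&\leq(d+1)\bigl(\Theta_\delta(G)+4\delta n+d+1\bigr).\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}[Proof of \eqref{eq:upper}]
Choose $g_d(G)$ edges whose addition makes $G$ globally rigid. Let $Y$ consist
of their endpoints together with any $d+1$ vertices, and let $P=H\cup Y$. Then
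$G_P$ is globally rigid, so $U_P=0$ and $K(P,V\setminus P)=0$ by
Proposition~\ref{prop:pinned}. The first equality gives $\dim U_H\leq d|Y|$.

Let $f\in K^{\mathrm{loc}}$ vanish on $b_{\rho+1}(y)$ for every light $y\in Y$.
Then $f|_P=0$. Take $x\notin P$. If $b_\rho(x)$ misses $Y$, then $u^x\in W_P$.
If it meets $Y$, then $f$ vanishes at $x$ and at all its neighbors, so
$f*\mathbf1_x=0$. In both cases $f*\mathbf1_x\in T_P$. Thus
$f\in K(P,V\setminus P)$, and $f=0$. It follows that
$\dim K^{\mathrm{loc}}\leq\Delta^{\rho+2}|Y|$. Since $d\leq\Delta$ and
$|Y|\leq2g_d(G)+d+1$, we obtain \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
We pin vertices in three rounds, and then replace the pins by edges. Write
$L=V\setminus H$.

\smallskip
\emph{First round: remove the flexes.} Starting from $H$, pin a vertex at which
some remaining flex is nonzero, and repeat. This gives $P_0\supset H$ with
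$U_{P_0}=0$ and $|P_0\setminus H|\leq\dim U_H$. For $x\in L$, put
\[
D_x=\{u\in W_{P_0}:\ B(p,u)\text{ vanishes on every edge not containing }x\}.
\]
As $B(p,\cdot)$ is injective on $W_{P_0}$, we have $\dim D_x\leq\Delta$.

\smallskip
\emph{Second round: localize.} Let $P_1$ contain each vertex independently with
probability $\delta$. Call $x\in L$ \emph{bad} if the supports of the elements
of $D_x\cap W_{P_1}$ cover more than $\rho$ vertices, and let $b$ be the number
of bad vertices. By Lemma~\ref{lem:sampling} and Markov's inequality,
$\EE\,b\leq\Delta n/(\delta\rho)\leq\delta n/\Delta$. We may therefore fix $P_1$
such that
\[
|P_1|+\Delta b\leq2\delta n .
\]

Let $x\in L$ not be bad, and let $u\in D_x\cap W_{P_1}$. We claim that $u$ is
supported in $b_\rho(x)$. Let $A$ be a connected component of the subgraph
induced by the support of $u$. It consists of at most $\rho$ vertices, all
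light. The vector $B(p,u\mathbf1_A)$ equals $B(p,u)$ on the edges meeting $A$,
and vanishes on the others. If $A$ contained neither $x$ nor a neighbor of $x$,
then $u\mathbf1_A$ would be a nonzero element of $U_{P_0}$. So $A$ contains
such a vertex, and $A\subset b_\rho(x)$, as claimed.

Now let $f\in K(P_0\cup P_1,L)$. For each $x\in L$ we have
$f*\mathbf1_x=B(p,u)$ with $u\in W_{P_0\cup P_1}$, and this $u$ lies in
$D_x\cap W_{P_1}$. So $f$ satisfies the condition defining $K^{\mathrm{loc}}$
at every light vertex that is not bad. At each bad vertex $x$, impose
$f*\mathbf1_x=0$, which is at most $\Delta$ linear equations. The resulting
subspace lies in $K^{\mathrm{loc}}$. Therefore
\[
\dim K(P_0\cup P_1,L)\leq\dim K^{\mathrm{loc}}+\Delta b .
\]

\smallskip
\emph{Third round: remove the kernel.} Pinning a vertex at which some element
of $K(P,L)$ is nonzero lowers the dimension of this space. We thus reach
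$P_2\supset P_0\cup P_1$ with $K(P_2,L)=0$ and
\[
|P_2\setminus H|\leq\dim U_H+|P_1|+\dim K^{\mathrm{loc}}+\Delta b
\leq\Theta_\delta(G)+2\delta n .
\]

\smallskip
\emph{From pins to edges.} Take $Z$ as in Lemma~\ref{lem:heavy}, with
$|Z|\leq2\delta n$, and any set $Y_0$ of $d+1$ vertices. Put
\[
Y=Y_0\cup Z\cup(P_2\setminus H),\qquad P=Y\cup H .
\]
Then $K(P,V)\subset K(P_2,L)=0$, so $G_P$ is globally rigid by
Proposition~\ref{prop:pinned}.

Let $G'$ be obtained from $G$ by joining each vertex of $Y_0$ to all the other
vertices of $Y$. This adds at most $(d+1)|Y|$ edges. Let $p'$ give $G'$ the
same bar lengths as $p$. After an isometry, $p'=p$ on the clique $Y_0$. A point
of $\R^d$ is determined by its distances to $d+1$ affinely independent points.
Hence $p'=p$ on $Y$. Each heavy vertex outside $Y$ has $d+1$ neighbors in
$Z\subset Y$, so $p'=p$ on all of $P$. Thus $p'$ also gives $G_P$ the same bar
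lengths as $p$, and is congruent to $p$. So $G'$ is globally rigid, and
\eqref{eq:lower} follows from $|Y|\leq\Theta_\delta(G)+4\delta n+d+1$.
\end{proof}

\subsection{The Tester}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Let $0<\varepsilon<1$ and $\delta=\varepsilon/(9(d+1))$. If
$\delta n<2(d+1)\Delta^{\rho+2}$, then $n$ is bounded and we read the whole
graph. Otherwise, Proposition~\ref{prop:theta} lets us estimate
$\Theta_\delta(G)$ within $\delta n$, with probability at least $2/3$, using a
bounded number of queries. Accept if the estimate is at most $2\delta n$.

Suppose that the estimate is accurate. If $G$ is globally rigid, then
$\Theta_\delta(G)\leq\delta n$ by \eqref{eq:upper}, so $G$ is accepted.
Conversely, if $G$ is accepted, then $\Theta_\delta(G)\leq3\delta n$. Since
$d+1\leq\delta n$, inequality \eqref{eq:lower} gives
$g_d(G)\leq8(d+1)\delta n<\varepsilon n$.
\end{proof}

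\section{Infinite Graphs and Square-Summable Flexes}\label{sec:infinite}

\subsection{Identification of the Limit}

Let $(G,o)$ be a local limit of finite graphs, with independent uniform
positions in $[0,1]^d$. These are almost surely generic. Fix $\delta$, and let
$H$ and $Z$ be as in Lemma~\ref{lem:heavy}, with $Z$ chosen independently of
the positions. Denote by $\FF_H$ and $\FF_Z$ the subspaces of $\FF$ formed by
the flexes vanishing on $H$ and on $Z$. Their dimensions are defined in the
same way as that of $\FF$.

\begin{lemma}\label{lem:dim}
$0\leq\dim\FF-\dim\FF_H\leq2d\delta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:heavy} gives $\FF_Z\subset\FF_H\subset\FF$. Let $\Pi'$ be the
projection onto the orthogonal complement of $\FF_Z$ in $\FF$. Multiplication
by $\mathbf1_Z$ is injective on this complement. So the partial isometry $J$ in
the polar decomposition of $\mathbf1_Z\Pi'$ satisfies $J^*J=\Pi'$ and
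$JJ^*\leq\mathbf1_Z$. It depends measurably on the marked graph, and not on the
root. The mass-transport principle, applied to the squared Hilbert--Schmidt
norms of the blocks $J(x,y)$, yields
\[
\dim\FF-\dim\FF_Z=\EE\tr(J^*J)(o,o)=\EE\tr(JJ^*)(o,o)
\leq d\,\mathbf P(o\in Z)\leq2d\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
An $r$-view is determined by the ball of radius $r+2$. So the average over
$G_j$ of any local function $\varphi$ converges to $\EE\,\varphi(G,o)$. By
Lemma~\ref{lem:heavy} and \eqref{eq:sandwich},
\[
\limsup_{j\to\infty}\Bigl|\frac{\fl_d(G_j)}{n_j}-\EE\,\varphi_k(G,o)\Bigr|
\leq2d\delta+\frac{d\,(2\log\Delta+4)}{\log k}.
\]
On the limit graph, the matrix $M$ of Section~\ref{sec:rigid} is an operator on
$\ell^2(V\setminus H;\R^d)$, of norm at most $\Delta$, with kernel $\FF_H$.
Formula \eqref{eq:phi} still holds there. By the spectral theorem, $Q^k$
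converges strongly to the projection onto $\FF_H$. Dominated convergence gives
$\EE\,\varphi_k(G,o)\to\dim\FF_H$. Together with Lemma~\ref{lem:dim}, this shows
that
\[
\limsup_{j\to\infty}\bigl|\fl_d(G_j)/n_j-\dim\FF\bigr|\leq4d\delta .
\]
Letting $\delta\to0$ proves the first statement.

By Proposition~\ref{prop:theta}, the ratio $\Theta_\delta(G_j)/n_j$ converges
to a number $\theta_\delta$ that depends only on $d$, $\delta$ and the law of
$(G,o)$. By Theorem~\ref{th:compare}, we have $g_d(G_j)=o(n_j)$ if and only if
$\theta_\delta=0$ for every $\delta$. This proves the second statement.
\end{proof}

\subsection{Application to Bernoulli Percolation}

Let $G[q]$ be obtained by keeping each edge of $G$ independently with
probability $q$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:limit}, the ratio $\fl_d(G_j[q])/n_j$
converges in probability, for every $q\in[0,1]$. The limit is the von Neumann
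dimension of the space of square-summable flexes of the cluster of $o$ in
$G[q]$.
\end{corollary}

\begin{proof}
The expected frequencies of rooted balls in $G_j[q]$ converge to their
probabilities in that cluster. In $G_j$, the balls of a fixed radius around two
independent uniform vertices are disjoint with probability tending to one.
Hence the variances of these frequencies tend to zero. Every subsequence thus
has a further subsequence along which $G_j[q]$ converges locally almost surely,
and Theorem~\ref{th:limit} applies to it.
\end{proof}

\section{Generic Nullity and Traces}\label{sec:trace}

For an integer matrix, L\"uck's argument \cite{Luc94} rests on the fact that a
nonzero integer has absolute value at least one. For polynomial entries we use
the following elementary substitute, a real analogue of the classical lower
bound for the Mahler measure. It does not depend on the number of variables.

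\begin{lemma}\label{lem:mahler}
If $F\in\Z[t_1,\dots,t_N]$ is nonzero and $t$ is uniform in $[0,1]^N$, then
$\EE\log|F(t)|\geq-2\deg F$.
\end{lemma}

\begin{proof}
For every complex number $z$,
\[
\int_0^1\log|s-z|\,ds\geq\int_{-1/2}^{1/2}\log|s|\,ds=-1-\log2>-2 .
\]
We use induction on $N$, the case $N=0$ being that of a nonzero integer. Let
$F$ have degree $a$ in $t_N$, with leading coefficient
$F_1\in\Z[t_1,\dots,t_{N-1}]$. Then $\deg F_1\leq\deg F-a$. For almost every
value of the other variables, $F_1$ is nonzero. Factoring $F$ as a polynomial
in $t_N$ then gives
\[
\int_0^1\log|F|\,dt_N\geq\log|F_1|-2a .
\]
Since $\log|F|$ is bounded above, we may integrate over the other variables and
apply the induction hypothesis.
\end{proof}

\begin{theorem}\label{th:trace}
Let $M$ be a matrix with $m$ columns and entries in $\Z[t_1,\dots,t_N]$ of
degree at most $e$. Suppose that $\|M\|\leq C$ on $[0,1]^N$, where $C\geq1$,
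and put $Q=I-C^{-2}M^TM$. For $t$ uniform in $[0,1]^N$ and $k\geq2$,
\[
0\leq\EE\tr Q(t)^k-\nul M\leq\frac{m\,(2\log C+4e)}{\log k}.
\]
\end{theorem}

\begin{proof}
Let $r=m-\nul M$. We may assume $r\geq1$. Choose a nonzero $r\times r$ minor
$F$ of $M$. It has degree at most $er$. Almost surely $M(t)$ has rank $r$. Let
$\mu_1,\dots,\mu_r\in(0,1]$ be the nonzero eigenvalues of $C^{-2}M(t)^TM(t)$.
Then
\[
\tr Q(t)^k-\nul M=\sum_{j=1}^r(1-\mu_j)^k\geq0 .
\]
By the Cauchy--Binet formula, $C^{2r}\prod_j\mu_j$ is the sum of the squares of
all the $r\times r$ minors of $M(t)$. It is therefore at least $F(t)^2$, and
Lemma~\ref{lem:mahler} gives
\[
\EE\sum_{j=1}^r\log\frac1{\mu_j}\leq2r\log C+4er .
\]
Finally, for $0<\mu\leq1$,
\[
\log\frac1\mu=\sum_{i\geq1}\frac{(1-\mu)^i}{i}
\geq(1-\mu)^k\sum_{i=1}^k\frac1i\geq(1-\mu)^k\log k .
\]
The three displays together prove the theorem.
\end{proof}

\section{Some Background about Rigidity and Local Limits}
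\label{sec:background}

We list here the standard notions and results used above.

\begin{description}
\item[Trivial flexes.] These are the maps $u_x=Ap_x+a$, with $A$
skew-symmetric and $a\in\R^d$. If the points $p_x$ affinely span $\R^d$, they
form a space of dimension $\binom{d+1}2$, and they are the only flexes of the
complete graph. A graph with $n\geq d+1$ vertices is rigid in $\R^d$ if and
only if all its flexes at a generic $p$ are trivial \cite{AR78}.

\item[Stresses.] A \emph{stress} of $(G,p)$ is a vector $\omega\in\R^E$ with
$\sum_{y\sim x}\omega_{xy}(p_x-p_y)=0$ for every $x$. Equivalently, $\omega$ is
orthogonal to the image of $B(p,\cdot)$.

\item[Shared stress kernel.] This is the space of $f\in\R^V$ such that
$\sum_{y\sim x}\omega_{xy}(f_x-f_y)=0$ for every vertex $x$ and every stress
$\omega$. It contains the $(d+1)$-dimensional space of affine functions of $p$.
The criterion used in Proposition~\ref{prop:pinned} is the following
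(\cite[Section~4]{GHT10}, building on \cite{Con05}). \emph{A graph with at
least $d+2$ vertices is globally rigid in $\R^d$ if and only if its shared
stress kernel at a generic $p$ has dimension $d+1$.}

\item[Local convergence.] Finite graphs $G_j$ \emph{converge locally} to a
random connected, locally finite, rooted graph $(G,o)$ if, for each $r$, the
ball of radius $r$ around a uniform vertex of $G_j$ converges in law to the
ball of radius $r$ around $o$ \cite{BS01}.

\item[Mass transport.] A local limit, possibly with independent identically
distributed marks on its vertices, satisfies
$\EE\sum_yF(G,o,y)=\EE\sum_yF(G,y,o)$ for every nonnegative measurable function
$F$ of the isomorphism class of the doubly rooted marked graph
\cite{BS01,AL07}.
\end{description}

\end{document}
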